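\documentclass[12pt]{amsart}
\usepackage[margin=2.0cm]{geometry}
\usepackage{amsfonts}
\usepackage{cite}

\newcommand{\R}{{\mathbb R}}
\newcommand{\sfe}{S^{n-1}}
\newcommand{\HH}{\mathcal{H}^{n-1}}
\newcommand{\inte}{{\rm int}\,}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title[A direct solution of the Orlicz $L_p$ Minkowski problem for $-n<p<0$]{A direct solution of the Orlicz $L_p$ Minkowski problem\\ for $-n<p<0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bianchi, B\"or\"oczky and Colesanti proved that, for some $\lambda>0$, the Monge-Amp\`ere equation
\[
\lambda\varphi(h)\det(\nabla^2 h+h I)=f\quad\text{ on $S^{n-1}$}
\]
has a weak solution, provided that the increasing function $\varphi$ is modelled on $t^{1-p}$ with $-n<p<0$, and $f\in L_{\frac n{n+p}}(\sfe)$ is non-negative and non-trivial. We give a short proof of their theorem, including its group invariant form. The solution is the extremal body of a single variational problem, and neither $\varphi$ nor $f$ is approximated.
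\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a \emph{convex body} in $\R^n$, $n\geq 2$, that is, a compact convex set with interior points. Its \emph{surface area measure} $S_K$ assigns to a Borel set $\omega\subset\sfe$ the Hausdorff measure $\HH$ of the set of boundary points of $K$ having an exterior unit normal in $\omega$. Minkowski's problem is to find $K$ with prescribed $S_K$ (see Schneider \cite[Chapter 8]{SCH}).

In the $L_p$ Minkowski problem, which goes back to Lutwak \cite{Lut93}, one prescribes instead the measure $h_K^{1-p}\,dS_K$. Here $h_K$ is the support function, and $K$ belongs to the family $\mathcal{K}_0^n$ of convex bodies containing the origin, possibly on the boundary. For $-n<p<0$, Chou and Wang \cite{CW} found a solution when the given measure has a density lying between two positive constants. Bianchi, B\"or\"oczky, Colesanti and Yang \cite{BBCY} extended this to all non-trivial non-negative densities in $L_{\frac n{n+p}}(\sfe)$.

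The Orlicz version has a function $\varphi(t)$ in place of $t^{1-p}$. Its counterpart of the range $p>1$ was treated by Haberl, Lutwak, Yang, Zhang \cite{HLYZ} and Huang, He \cite{HuH}, and that of $0<p<1$ by Jian, Lu \cite{JL}; see B\"or\"oczky \cite{Bor} for a survey. For $-n<p<0$, the relevant hypotheses are
\begin{equation}
\label{phicond}
\liminf_{t\to 0^+}\frac{\varphi(t)}{t^{1-p}}>0
\qquad\mbox{and}\qquad
\int_1^\infty\frac{dt}{\varphi(t)}<\infty.
\end{equation}
The purpose of this paper is to give a simpler proof of the following result, which is Theorem~1.2 of \cite{BBC}.

\begin{theorem}[Bianchi, B\"or\"oczky and Colesanti]
\label{main}
Let $n\geq 2$ and $-n<p<0$. Suppose that $\varphi:[0,\infty)\to[0,\infty)$ is continuous and non-decreasing, vanishes at $0$ and satisfies \eqref{phicond}, and that $f\in L_{\frac n{n+p}}(\sfe)$ is non-negative with positive integral. Then there are $\lambda>0$ and $K\in\mathcal{K}_0^n$ of volume one such that
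\[
\lambda\varphi(h_K)\,dS_K=f\,d\HH .
\]
If a closed subgroup $G$ of $O(n)$ leaves $f$ invariant, then there is such a $K$ that is $G$-invariant.
\end{theorem}

This equality of measures is the Alexandrov form of the equation $\lambda\varphi(h)\det(\nabla^2h+hI)=f$. For $\varphi(t)=t^{1-p}$, a dilation removes $\lambda$, and one recovers the existence theorem of \cite{BBCY} quoted above.

The proof in \cite{BBC} follows the scheme of \cite{BBCY}. It truncates $f$ from above and below, and replaces $1/\varphi$ by $C^1$ functions with a strong singularity at $0$. It then shows that a certain optimal center is an interior point and varies differentiably with the body, and that the extremal body has a weak smoothness property. Finally it passes to the limit twice, each time with uniform estimates for the bodies and the multipliers. Our proof needs none of these steps. From convex geometry it quotes only Blaschke's selection theorem and the three textbook facts stated at the beginning of Section~\ref{secpreliminary}, all of which are also used in \cite{BBC}. It also gives some additional information: the measure $S_K$ of our solution is absolutely continuous apart from at most one atom.

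The other approaches known to us cover special cases of Theorem~\ref{main}. For $\varphi(t)=t^{1-p}$, B\"or\"oczky and Guan \cite{BG} use an anisotropic Gauss curvature flow for smooth positive $f$, followed by an approximation. Bryan, Ivaki and Scheuer \cite{BIS} use a flow for smooth $\varphi$ and smooth, positive, even $f$. Closest in spirit to our argument is the work of Ivaki \cite{Iva}, which builds on observations of Lutwak \cite{Lut86}. It treats $\varphi(t)=t^{1-p}$ and positive continuous $f$ by iterating the solution of the classical Minkowski problem, assuming that $f$ is even or that $p\leq 1-n$.

Section~\ref{secstrategy} outlines the argument and says which of its parts come from earlier work.

\section{Notation}

We write $o$ for the origin, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the Euclidean scalar product and norm, $V$ for volume, $\kappa_n$ for the volume of the unit ball, and $\delta_v$ for the unit mass at $v$. Integrals with no indicated domain are over $\sfe$. A convex body $K$ has centroid $\sigma(K)$ and support function $h_K(u)=\max_{x\in K}\langle x,u\rangle$, $u\in\sfe$. The function $h_{K-\xi}(u)=h_K(u)-\langle\xi,u\rangle$ is non-negative exactly when $\xi\in K$, and positive exactly when $\xi\in\inte K$.

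From now on $p$, $\varphi$, $f$ and $G$ are as in Theorem~\ref{main}, with $G$ trivial if no symmetry is required. The measure $d\mu=f\,d\HH$ is finite, non-zero and $G$-invariant. By \eqref{phicond} and monotonicity, $\varphi$ is positive on $(0,\infty)$. For $t\geq 0$, we set
\[
\psi(t)=\frac1{\varphi(t)}\qquad\mbox{and}\qquad\Psi(t)=\int_t^\infty\psi(s)\,ds,
\]
where $\psi(0)=\infty$. Both are continuous non-increasing maps $[0,\infty)\to(0,\infty]$, finite on $(0,\infty)$. Moreover, $\Psi$ is convex and tends to $0$ at infinity. For a convex body $K$ and $\xi\in K$, let
\[
\Phi(K,\xi)=\int\Psi(h_{K-\xi})\,d\mu
\qquad\mbox{and}\qquad
E(K)=\inf_{\xi\in\inte K}\Phi(K,\xi).
\]
The energy $E(K)$ is finite and translation invariant. It is positive, being at least $\Psi({\rm diam}\,K)\mu(\sfe)$. Finally, $\mathcal{C}$ denotes the family of all $G$-invariant convex bodies of volume one.

\section{Sketch of the proof of Theorem~\ref{main}}
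\label{secstrategy}

As in \cite{CW,BBCY,BBC}, we maximize the energy over $\mathcal{C}$, and translate the maximizer $K$ so that $\Phi(K,\cdot)$ is minimal at $o$. One would like to conclude that $\psi(h_K)\,d\mu$ is a multiple of $dS_K$. This may be false when $o\in\partial K$, because $\int u\,dS_K(u)=o$, whereas $w=\int u\,\psi(h_K(u))\,d\mu(u)$ need not vanish. In addition, it is not clear that $E$ can be differentiated along a variation of $K$. Two observations remove these difficulties.

First, if $w\neq o$, then the minimality at $o$ forces $v=-w/\|w\|$ to be an exterior normal to $K$ at $o$. Adding the point mass $\|w\|\delta_v$ to $\psi(h_K)\,d\mu$ gives a measure $\nu$ with $\int u\,d\nu(u)=o$. This mass does not affect the equation to be solved, since $\varphi(h_K(v))=\varphi(0)=0$.

Secondly, $E$ need not be differentiated. Since $\Psi$ lies above its tangent lines, $K$ also minimizes the \emph{linear} functional $L\mapsto\int h_L\,d\nu$ over $\mathcal{C}$. This is the extremal problem behind Minkowski's classical theorem, and Alexandrov's well-known variational argument gives $\nu=\lambda S_K$.

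The second observation is akin to the monotonicity of the energy under the curvature image operators of \cite{Lut86,Iva}, where the center is an interior point. To our knowledge, the use of a point mass to admit a center on the boundary is new.

Section~\ref{secpreliminary} contains the compactness estimate. It is a sequential version of \cite[Lemma~4.3]{BBC}, and its proof has the same ingredients. The body $K$ and the vector $w$ are obtained in Section~\ref{secenergy}, and the identity $\nu=\lambda S_K$ in Section~\ref{secmain}.

\section{Some preliminary estimates}
\label{secpreliminary}

If $K$ is a convex body with $\sigma(K)=o$, then
\begin{equation}
\label{classical}
-K\subset nK\qquad\mbox{and}\qquad\int h_K^{-n}\,d\HH\leq\frac{n\kappa_n^2}{V(K)},
\end{equation}
the latter being the Blaschke-Santal\'o inequality (see \cite[Lemma 2.3.3 and (10.28)]{SCH}). The third fact that we quote is \cite[Lemma 7.5.3]{SCH}.

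\begin{lemma}[Alexandrov]
\label{Alexandrov}
Let $K$ be a convex body and let $g:\sfe\to\R$ be continuous. Then
\[
K(t)=\{x\in\R^n:\,\langle x,u\rangle\leq h_K(u)+tg(u)\mbox{ for all }u\in\sfe\}
\]
is a convex body for small $|t|$, and $V(K(t))$ has the two-sided derivative $\int g\,dS_K$ at $t=0$.
\end{lemma}

The customary assumption $o\in\inte K$ is immaterial here, because translating $K$ translates every $K(t)$ by the same vector.

We use two inequalities for $\Psi$. By convexity,
\begin{equation}
\label{tangent}
\Psi(a)-\Psi(b)\leq (b-a)\psi(a)\qquad\mbox{for $a>0$ and $b\geq0$}.
\end{equation}
By \eqref{phicond}, $\psi(t)/t^{p-1}$ is bounded on $(0,1]$. As $p<0$, integration gives a constant $C$ such that
\begin{equation}
\label{growth}
\Psi(t)\leq Ct^p\qquad\mbox{for $0<t\leq1$}.
\end{equation}

\begin{lemma}
\label{bounded}
A sequence of convex bodies $K_i$ with $V(K_i)=1$, $\sigma(K_i)=o$ and $\inf_i\Phi(K_i,o)>0$ is bounded.
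\end{lemma}
\proof Otherwise, along a subsequence, $R_iv_i\in K_i$, where $R_i\to\infty$ and the unit vectors $v_i$ converge to some $v$. By \eqref{classical}, $h_i=h_{K_i}$ satisfies $h_i(u)\geq\frac{R_i}n|\langle u,v_i\rangle|$. Hence $h_i\to\infty$ outside $v^\bot$, and so $\HH$-almost everywhere. From \eqref{growth}, H\"older's inequality and \eqref{classical}, we obtain
\begin{align*}
\Phi(K_i,o)&\leq\int_{\{h_i\geq1\}}\Psi(h_i)\,d\mu+C\int_{\{h_i<1\}}h_i^pf\,d\HH\\
&\leq\int_{\{h_i\geq1\}}\Psi(h_i)\,d\mu+C(n\kappa_n^2)^{\frac{|p|}n}
\left(\int_{\{h_i<1\}}f^{\frac n{n+p}}\,d\HH\right)^{\frac{n+p}n}.
\end{align*}
The last two integrals tend to $0$ by dominated convergence, with majorants $\Psi(1)$ and $f^{\frac n{n+p}}$ respectively. This contradicts $\inf_i\Phi(K_i,o)>0$. \hfill Q.E.D.

\section{The extremal problem related to Theorem~\ref{main}}
\label{secenergy}

\begin{lemma}
\label{extremal}
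There exists $K\in\mathcal{C}$ such that $o\in K$ and $\Phi(K,o)=E(K)\geq E(L)$ for all $L\in\mathcal{C}$.
\end{lemma}
\proof Choose $K_i\in\mathcal{C}$ with $E(K_i)\to M=\sup_{\mathcal{C}}E\in(0,\infty]$. Since $G$ fixes $\sigma(K_i)$, we may translate so that $\sigma(K_i)=o$. As $\Phi(K_i,o)\geq E(K_i)$, Lemma~\ref{bounded} and Blaschke's selection theorem allow us to assume that $K_i$ converges to a compact convex set $K$. This set is $G$-invariant and has volume one, so $K\in\mathcal{C}$. If $\xi\in\inte K$, then $h_{K_i-\xi}$ converges uniformly to the positive function $h_{K-\xi}$. Thus $\xi\in\inte K_i$ for large $i$, and
\[
M\leq\lim_{i\to\infty}\Phi(K_i,\xi)=\Phi(K,\xi).
\]
Therefore $E(K)=M$.

The function $\Phi(K,\cdot):K\to(0,\infty]$ is convex and $G$-invariant, and it is lower semicontinuous by Fatou's lemma. Hence its minimum points form a non-empty compact convex $G$-invariant set. The unique point of this set nearest to $o$ is fixed by $G$, so after translating $K$ we may assume that it is $o$. Then $\Phi(K,o)\leq E(K)$. For $z\in\inte K$ and $0<t<1$, we have $tz\in\inte K$, and so
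\[
E(K)\leq\Phi(K,tz)\leq(1-t)\Phi(K,o)+t\Phi(K,z).
\]
Letting $t\to0^+$ gives $E(K)=\Phi(K,o)$. \hfill Q.E.D.

\medskip

The next lemma is the first order condition at the minimum point $o$. It holds whether or not $o$ is an interior point.

\begin{lemma}
\label{firstorder}
If $K\in\mathcal{K}_0^n$ and $\Phi(K,o)=E(K)$, then $\psi(h_K)$ is $\mu$-integrable, and the vector
\[
w=\int u\,\psi(h_K(u))\,d\mu(u)
\]
satisfies $\langle z,w\rangle\geq0$ for all $z\in K$.
\end{lemma}
\proof Fix $z\in\inte K$, and for $t\in[0,1]$ and $u\in\sfe$ let
\[
F_t(u)=\langle z,u\rangle\,\psi\big(h_K(u)-t\langle z,u\rangle\big).
\]
If $h_K(u)=0$, then $\langle z,u\rangle<0$, so $F_0(u)=-\infty$ is well defined. For $t>0$ we have $tz\in\inte K$. Hence $F_t$ is bounded, and \eqref{tangent} with $a=h_{K-tz}(u)$ and $b=h_K(u)$ yields
\[
t\int F_t\,d\mu\geq\Phi(K,tz)-\Phi(K,o)\geq0.
\]
Since $\psi$ is continuous and non-increasing, $F_t(u)$ decreases to $F_0(u)$ as $t$ decreases to $0$, whatever the sign of $\langle z,u\rangle$. The monotone convergence theorem, applied to $F_1-F_t\geq 0$, shows that $F_0$ is $\mu$-integrable and that $\int F_0\,d\mu\geq0$.

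Apply this to linearly independent points $z_1,\ldots,z_n\in\inte K$. As $\sum_j|\langle z_j,u\rangle|$ has a positive minimum on $\sfe$, it follows that $\psi(h_K)$ is $\mu$-integrable. The inequality $\int F_0\,d\mu\geq0$ now reads $\langle z,w\rangle\geq0$, and it extends from $\inte K$ to $K$ by continuity. \hfill Q.E.D.

\section{The proof of Theorem~\ref{main}}
\label{secmain}

Let $K$ be given by Lemma~\ref{extremal}, let $w$ be as in Lemma~\ref{firstorder}, and write $h=h_K$. Since $\psi(h)$ is $\mu$-integrable and $\psi(0)=\infty$, we have $h>0$ $\mu$-almost everywhere. If $w\neq o$, set $v=-w/\|w\|$. Then $h(v)=0$, by Lemma~\ref{firstorder} and $o\in K$. Define the finite measure $\nu$ by
\[
d\nu=\psi(h)\,d\mu+\|w\|\,d\delta_v,
\]
where the last term is omitted if $w=o$. As $h$ and $\mu$ are $G$-invariant, $G$ fixes $w$, and so $\nu$ is $G$-invariant. The choice of $v$ and $\varphi(0)=0$ give
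\begin{equation}
\label{nu}
\int u\,d\nu(u)=o\qquad\mbox{and}\qquad\varphi(h)\,d\nu=d\mu.
\end{equation}
It therefore suffices to prove that $\nu=\lambda S_K$, where $\lambda=\frac1n\int h\,d\nu>0$.

We claim that every $G$-invariant convex body $L$ satisfies
\begin{equation}
\label{linear}
\int h_L\,d\nu\geq V(L)^{1/n}\int h\,d\nu.
\end{equation}
By homogeneity we may assume that $L\in\mathcal{C}$. For $\xi\in\inte L$, we have
\[
\Phi(K,o)-\Phi(L,\xi)\leq\int(h_{L-\xi}-h)\,\psi(h)\,d\mu
\leq\int(h_{L-\xi}-h)\,d\nu=\int(h_L-h)\,d\nu.
\]
The first step is \eqref{tangent}. The second is trivial if $w=o$, and otherwise follows from $h_{L-\xi}(v)>0=h(v)$. The third uses the first identity in \eqref{nu}. The supremum of the left-hand side over $\xi\in\inte L$ is $E(K)-E(L)\geq0$, which proves \eqref{linear}.

Now let $g:\sfe\to\R$ be continuous and $G$-invariant. For small $|t|$, the body $K(t)$ of Lemma~\ref{Alexandrov} is $G$-invariant, and $h_{K(t)}\leq h+tg$. By \eqref{linear},
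\[
\int(h+tg)\,d\nu-V(K(t))^{1/n}\int h\,d\nu\geq0,
\]
with equality at $t=0$. The derivative at $t=0$ must vanish, which means that
\[
\int g\,d\nu=\lambda\int g\,dS_K.
\]
Since $\nu$ and $S_K$ are $G$-invariant, neither side changes when an arbitrary continuous $g$ is replaced by its average with respect to the Haar probability measure of $G$. The identity thus holds for all continuous $g$, and $\nu=\lambda S_K$. By \eqref{nu}, the body $K\in\mathcal{C}\cap\mathcal{K}_0^n$ satisfies $\lambda\varphi(h_K)\,dS_K=f\,d\HH$. \hfill Q.E.D.

\end{document}
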